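\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\fp}{\operatorname{fp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The relativistic Coulomb problem]{Tridiagonalization of the relativistic Coulomb Hamiltonian and the hypertranscendence of its bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of closed-form bound states of the spinless relativistic Coulomb Hamiltonian $\sqrt{-\Delta+m^2}-\alpha/|x|$ is settled in the negative. The Hamiltonian is shown to be tridiagonal on Jacobi functions in every partial wave. It is deduced that the exponents of a bound state at the origin lie in no finitely generated group. Consequently, for every coupling $0<\alpha\le 2/\pi$, no radial wave function satisfies an algebraic differential equation, in position or in momentum space. A reduction of the associated difference equation to first order is also ruled out.
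\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to decide whether the bound states of the spinless relativistic Coulomb problem can be written in closed form. The Hamiltonian is
\begin{equation}
\label{H}
H=\sqrt{-\Delta+m^2}-\frac{\alpha}{|x|},\qquad m>0,\qquad 0<\alpha\le\frac{2}{\pi},
\end{equation}
on $L^2(\mathbb R^3)$. Its eigenvalue equation is also known as the spinless Salpeter equation with Coulomb potential, and its spectral theory was developed by Herbst \cite{Herbst}. Unlike its Schr\"odinger, Klein--Gordon and Dirac counterparts, this equation has resisted exact solution; see the review \cite{LS1}. In 1983, Durand and Durand \cite{DD} expressed the $S$-states as an explicit principal part plus a remainder obtained by iteration. They also announced a closed formula for the energies, which turned out to be incorrect \cite{HS,LS2}. The results now available include the leading singularity of the wave functions \cite{CCNP,DD}, bounds and expansions for the energies \cite{LOR1,LOR2,RRSMS}, and pointwise estimates \cite{JKS}. To our knowledge, it has remained open whether a solution in terms of the usual special functions exists, even for one state at one value of $\alpha$.

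A function $f(x)$ is \emph{differentially algebraic} if $\Phi(x,f,f',\dots,f^{(k)})=0$ for some non-zero polynomial $\Phi$ with complex coefficients, and \emph{hypertranscendental} otherwise. The elementary, Bessel, generalized hypergeometric, Heun, elliptic and Painlev\'e functions are differentially algebraic, whatever their parameters. So is everything built from them by finitely many algebraic operations, compositions, inversions, derivatives and primitives. We shall prove that the radial wave function of every bound state of \eqref{H} is hypertranscendental. There is no exceptional coupling, angular momentum or level.

The proof uses the tridiagonalization technique of Ismail and Koelink \cite{IK} and of Genest, Ismail, Vinet and Zhedanov \cite{GIVZ}: the product of a hypergeometric operator $L$ with a suitable multiplication operator has a three-term action on the eigenfunctions of $L$. We find that \eqref{H} is such a product once $L$ is replaced by a function of $L$. The relevant eigenfunctions are Jacobi functions \cite{Koo}, and the outcome is a difference equation in a complex variable, as for the index transforms studied by Neretin \cite{Ner}. This equation allows one to control all the exponents of a bound state at the origin, and not only the leading one. The proof is completed by Lang's theorem on unit equations \cite{Lang} and by an argument that goes back to Ostrowski \cite{Ost}.

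The material is arranged in the following way. The Hamiltonian is tridiagonalized in Section 2. In Section 3, complete asymptotic expansions of the bound states are obtained and the difference equation is derived. The central step is made in Section 4, where it is shown that the exponents occupy infinitely many classes modulo $\mathbb Z$. Hypertranscendence is deduced in Section 5. In Section 6, it is shown that the difference equation cannot be reduced to first order.

\section{Tridiagonalization of the relativistic Coulomb Hamiltonian}
In this section, the radial equation is recalled and the action of the Hamiltonian on Jacobi functions is computed.

\subsection{The radial equation in momentum space}
By Kato's inequality, \eqref{H} is non-negative on the Schwartz space \cite{Herbst}, and $H$ is understood as its Friedrichs extension. By scaling, we take $m=1$. Let $H\psi=E\psi$ with $\|\psi\|=1$. The function $\psi_t(x)=t^{3/2}\psi(tx)$ is an eigenfunction of the Hamiltonian $H_t$ of mass $t$, with eigenvalue $tE$. As $H_t-H$ is bounded, one has $(t-1)E\langle\psi_t,\psi\rangle=\langle\psi_t,(H_t-H)\psi\rangle$. Dividing by $t-1$ and letting $t\to1$ gives the virial identity $E=\langle\psi,(1-\Delta)^{-1/2}\psi\rangle$. We can therefore write
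\begin{equation}
\label{gamma}
E=\cos\gamma,\qquad 0<\gamma<\pi/2 .
\end{equation}

Each eigenspace is spanned by functions $\psi=r^{-1}u(r)Y_\ell$, where $r=|x|$ and $Y_\ell$ is a spherical harmonic of degree $\ell$. We fix one of them and set
\[
\kappa=\ell+1,\qquad \omega=\sqrt{1+p^2}.
\]
The radial function in momentum space is the unitary Hankel transform
\[
\varphi(p)=\int_0^\infty\sqrt{pr}\,J_{\kappa-1/2}(pr)\,u(r)\,dr .
\]
It is a non-zero solution in $L^2(0,\infty)$ of
\begin{equation}
\label{rad}
(\omega-E)\varphi=\alpha V\varphi,\qquad
Vf(p)=\frac1\pi\int_0^\infty Q_\ell\Big(\frac{p^2+q^2}{2pq}\Big)f(q)\,dq,
\end{equation}
where $Q_\ell$ is the Legendre function of the second kind. The kernel of $V$ is positive and symmetric. Its action on powers is well known \cite{Herbst,LOR2}: for $|\Re s|<\kappa$,
\begin{equation}
\label{K}
V\,p^{-1-s}=\frac{p^{-s}}{K(s)},\qquad
K(s)=2\,\frac{\Gamma\big(\frac{\kappa+1+s}{2}\big)\Gamma\big(\frac{\kappa+1-s}{2}\big)}{\Gamma\big(\frac{\kappa+s}{2}\big)\Gamma\big(\frac{\kappa-s}{2}\big)}.
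\end{equation}
Since $\kappa$ is an integer, the reflection formula gives
\begin{equation}
\label{tan}
K(s)=\frac{R_1(s)}{R_0(s)}\,\tan\frac{\pi(\kappa-s)}{2},
\end{equation}
with the coprime monic polynomials
\[
R_1(s)=\prod_{j=0}^{\kappa-1}(s-\kappa+1+2j),\qquad R_0(s)=\prod_{j=0}^{\kappa-2}(s-\kappa+2+2j).
\]
In particular, $|K(s)|\sim|\Im s|$ as $|\Im s|\to\infty$ in any vertical strip.

The solutions of $K(s)=\alpha$ will be called the \emph{indicial roots}. They are the poles of
\[
W(s)=\frac{K(s)}{K(s)-\alpha}.
\]
All of them are real. Indeed, for $0<x<1$ the function $Q_\ell\big((x+x^{-1})/2\big)$ is a positive multiple of $x^\kappa\,{}_2F_1(\frac12,\kappa;\kappa+\frac12;x^2)$, and termwise integration gives
\[
\frac1{K(s)}=\sum_{j\ge0}\frac{w_j}{(\kappa+2j)^2-s^2},\qquad w_j>0 .
\]
This sum is non-real if $s^2$ is non-real, and it is smaller than $1/K(0)\le\pi/2\le1/\alpha$ if $s^2<0$.

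\subsection{Action on the Jacobi functions}
Consider the operator
\[
L=(\omega\,\partial_p)^2-\frac{\kappa(\kappa-1)}{p^2},
\]
which is hypergeometric in the variable $-p^2$. The regular solution of $Ly=s^2y$ is
\begin{equation}
\label{y}
y_s(p)=p^\kappa\,{}_2F_1\Big(\frac{\kappa+s}{2},\frac{\kappa-s}{2};\kappa+\frac12;-p^2\Big).
\end{equation}
It is $O(p^\kappa)$ at $0$ and $O(p^{|\Re s|}\log p)$ at infinity. Up to a factor independent of $s$, it equals $p^{1/2}P^{1/2-\kappa}_{s-1/2}(\omega)$. The recurrence relation of the Legendre functions \cite[Section 14.10]{DLMF} thus reads
\begin{equation}
\label{cont}
2s\,\omega\,y_s=(s+\kappa)\,y_{s+1}+(s-\kappa)\,y_{s-1}.
\end{equation}
By Euler's transformation, one also has
\[
e_s(p):=\frac{y_s(p)}{\omega}=p^\kappa\,{}_2F_1\Big(\frac{\kappa+1+s}{2},\frac{\kappa+1-s}{2};\kappa+\frac12;-p^2\Big).
\]
For $|\Re s|<\Re z<\kappa$, introduce
\[
A(z,s)=\int_0^\infty p^{-1-z}\,y_s\,dp,\qquad B(z,s)=\int_0^\infty p^{-z}\,e_s\,dp .
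\]
Both are Mellin transforms of a ${}_2F_1$ \cite[Section 15.14]{DLMF}. With $\Omega=\frac12\Gamma(\kappa+\frac12)\Gamma(\frac{z+s}2)\Gamma(\frac{z-s}2)$, their values are
\[
A=\frac{\Omega\;\Gamma\big(\frac{\kappa-z}{2}\big)}{\Gamma\big(\frac{\kappa+s}{2}\big)\Gamma\big(\frac{\kappa-s}{2}\big)\Gamma\big(\frac{\kappa+1+z}{2}\big)},\qquad
B=\frac{\Omega\;\Gamma\big(\frac{\kappa+1-z}{2}\big)}{\Gamma\big(\frac{\kappa+1+s}{2}\big)\Gamma\big(\frac{\kappa+1-s}{2}\big)\Gamma\big(\frac{\kappa+z}{2}\big)} .
\]
A comparison with \eqref{K} yields
\begin{equation}
\label{AB}
\frac{B(z,s)}{K(z)}=\frac{A(z,s)}{K(s)} .
\end{equation}
By \eqref{K} and the symmetry of $V$, the left-hand side is $\int_0^\infty p^{-1-z}\,Ve_s\,dp$. The injectivity of the Mellin transform then gives
\begin{equation}
\label{Ve}
Ve_s=\frac{y_s}{K(s)},\qquad |\Re s|<\kappa .
\end{equation}
Together with \eqref{cont}, this shows that the radial Hamiltonian is tridiagonal on the functions $e_s$:
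\begin{equation}
\label{tri}
2s\,(\omega-\alpha V)\,e_s=\Big(1-\frac{\alpha}{K(s)}\Big)\big[(s+\kappa)\,e_{s+1}+(s-\kappa)\,e_{s-1}\big].
\end{equation}

\section{A difference equation for the bound states}
In this section, we expand $\varphi$ at infinity and $u$ at the origin to all orders. The expansions are then used to convert \eqref{tri} into a difference equation.

\subsection{Asymptotic expansions}
Let $D=p\,\partial_p$ and $\mathcal Mf(s)=\int_0^\infty f\,p^{s-1}dp$. Denote by $\mathcal H_a$ the space of functions $f$ such that $p^aD^kf\in L^2(dp/p)$ for all $k\ge0$. For such functions, $D^kf=O(p^{-a})$.

Put $g=p\varphi$ and $Uf=V(f/p)$. By \eqref{K}, $U$ is a Mellin convolution with multiplier $1/K(s)$. It is thus bounded on $p^{-a}L^2(dp/p)$ for $|a|<1$, and it gains one derivative. Equation \eqref{rad} can be written in the two forms
\[
g=\frac{\alpha p}{\omega-E}\,Ug,\qquad \varphi=\frac{\alpha}{\omega-E}\,Ug .
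\]
Since $E<1$, both prefactors are bounded together with all their $D$-derivatives. Starting from $p^{-1/2}g\in L^2(dp/p)$, the first form gives $g\in\mathcal H_{-1/2}$ by induction, that is, $\varphi\in\mathcal H_{1/2}$. The second form gives $\varphi\in\mathcal H_{-1/2}$, so that $g\in\mathcal H_a$ for $-\frac32\le a\le-\frac12$. Using it once more, one obtains $\varphi\in\mathcal H_a$ for $-1<a\le\frac12$. In particular, $\varphi$ is bounded.

Now write \eqref{rad} as
\[
g-\alpha\,Ug=\widetilde g,\qquad \widetilde g=(E+p-\omega)\,\varphi=\Big(\frac Ep-\frac1{2p^2}+\cdots\Big)g,
\]
where the series is the expansion at infinity. Taking Mellin transforms gives
\begin{equation}
\label{Mg}
\mathcal Mg(s)=W(s)\,\mathcal M\widetilde g(s),\qquad -1<\Re s<-\tfrac12 .
\end{equation}
For a function $f$ that lies in $\mathcal H_a$ for $-1<a<-\frac12$, the following two properties are equivalent, by the standard correspondence between poles and asymptotic terms \cite{FGD}:
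\begin{itemize}
\item $\mathcal Mf$ extends meromorphically to $-1<\Re s<N$, has only real poles, and decays faster than any power of $|\Im s|$ in closed substrips.
\item For each $N'<N$, $f$ differs from a finite sum of terms $p^{-\lambda}P_\lambda(\log p)$, with $\lambda$ real and $P_\lambda$ a polynomial, by a function that is $O(p^{-N'})$ at infinity together with all its $D$-derivatives.
\end{itemize}
The exponents $\lambda$ are then the poles of $\mathcal Mf$. The function $g$ has these properties for $N=-\frac12$. If it has them for some $N$, then $\widetilde g$ has them for $N+1$. So does $g$, by \eqref{Mg}, because $W$ has real poles and tends to $1$ in vertical strips. Hence there is a complete expansion
\begin{equation}
\label{exp}
\varphi(p)\sim\sum_{\lambda\in\Lambda}p^{-1-\lambda}P_\lambda(\log p),\qquad p\to\infty,\qquad P_\lambda\ne0,
\end{equation}
which can be differentiated termwise. The set $\Lambda$ has finitely many points below any bound, and $\Lambda\subset(-\frac12,\infty)$ since $\varphi\in L^2$.

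The poles of $\mathcal M\widetilde g$ lie in $\Lambda+\{1,2,\dots\}$. It therefore follows from \eqref{Mg} that \emph{the least element of $\Lambda$ in any class modulo $\mathbb Z$ is an indicial root.}

To return to position space, we use the Mellin form of the Hankel transform,
\[
\int_0^\infty u(r)\,r^{-s-1}dr=2^{-s-1/2}\,\frac{\Gamma\big(\frac{\kappa-s}{2}\big)}{\Gamma\big(\frac{\kappa+1+s}{2}\big)}\,\mathcal Mg(s),\qquad \Re s=-\tfrac12 .
\]
Inverting it and moving the contour to the right gives a termwise differentiable expansion
\begin{equation}
\label{expu}
u(r)\sim\sum_{\lambda\in\Lambda'}r^{\lambda}\,\widetilde P_\lambda(\log r),\qquad r\to0,\qquad \widetilde P_\lambda\neq 0 .
\end{equation}
The zeros and poles of the gamma quotient are integers, so that $\Lambda'\setminus\mathbb Z=\Lambda\setminus\mathbb Z$.

\subsection{The Jacobi transform of a bound state}
Let $f$ be integrable on bounded intervals and have an expansion at infinity in terms $p^{-\mu}\log^kp$ with $\mu\ne1$. Its finite part $\fp\int_0^\infty f\,dp$ is defined by subtracting enough terms on $[2,\infty)$ and integrating these by analytic continuation in $\mu$. For non-real $s$, set
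\[
F(s)=\fp\int_0^\infty\varphi\,e_s\,dp,\qquad G(s)=\fp\int_0^\infty\varphi\,y_s\,dp .
\]
For $p\ge2$, the connection formula for ${}_2F_1$ expresses $y_s$ as the sum of
\[
\frac{\Gamma(\kappa+\frac12)\Gamma(s)}{\Gamma\big(\frac{\kappa+s}{2}\big)\Gamma\big(\frac{\kappa+1+s}{2}\big)}\;p^{s}\,{}_2F_1\Big(\frac{\kappa-s}2,\frac{1-\kappa-s}{2};1-s;-p^{-2}\Big)
\]
and of the same term with $s$ replaced by $-s$. Each term is meromorphic in $s$, with poles only at integers. In view of \eqref{exp}, $F$ and $G$ are meromorphic in $\mathbb C$, and
\begin{equation}
\label{poles}
\{\text{poles of }F\}\subset\mathbb Z\cup(\Lambda+\mathbb Z)\cup(-\Lambda+\mathbb Z).
\end{equation}
For imaginary $s$, one has the convergent integral $F(s)=\int_0^\infty\varphi(\sinh\theta)\,y_s(\sinh\theta)\,d\theta$. Up to a constant, this is the Jacobi transform with parameters $(\kappa-\frac12,-\frac12)$ of $\varphi(\sinh\theta)/\sinh^\kappa\theta$. That transform is injective on $L^2(\sinh^{2\kappa}\theta\,d\theta)$ by the Plancherel theorem \cite[Section 2]{Koo}. Hence $F\not\equiv0$.

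We next verify that
\begin{equation}
\label{sym}
\fp\int_0^\infty (Vf)\,e_s\,dp=\frac1{K(s)}\,\fp\int_0^\infty f\,y_s\,dp
\end{equation}
holds for $f=\varphi$. Choose $0<\eta<\frac12$ smaller than every positive element of $\Lambda$, and take $s$ non-real with $|\Re s|<\eta$. By \eqref{exp},
\[
\varphi=\varphi_0+\sum_{\lambda\in\Lambda,\ \lambda\le0}p^{-1-\lambda}P_\lambda(\log p),
\]
where $\varphi_0=O(p^{-1-\eta})$ on the whole half-line. For $f=\varphi_0$, all integrals converge absolutely, and \eqref{sym} follows from \eqref{Ve} and Fubini's theorem. For $f=p^{-1-z}$ with $|\Re s|<z<1$, it is the identity \eqref{AB}. As $s$ is non-real, both sides are analytic in $z$ near the interval $(-1,1)$, so the identity holds on all of this interval. Differentiation in $z$ extends it to $f=p^{-1-z}\log^kp$. This proves \eqref{sym} for $\varphi$.

Pairing \eqref{rad} with $e_s$ now gives $G-EF=\alpha G/K$, that is, $G=EWF$. By \eqref{cont} and analytic continuation, we arrive at the difference equation
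\begin{equation}
\label{diff}
(s+\kappa)\,F(s+1)+(s-\kappa)\,F(s-1)=2E\,s\,W(s)\,F(s),\qquad s\in\mathbb C .
\end{equation}

\section{The exponents of a bound state}
Formula \eqref{Mg} leaves open the possibility that $\mathcal M\widetilde g$ vanishes at all but finitely many indicial roots. In this section, it is shown that the difference equation forbids such a cancellation.

\subsection{Solutions of the recurrence at large index}
Let $s\notin\mathbb Z$ and consider, for large $n$, the recurrence
\begin{equation}
\label{rec}
(s+n+\kappa)f_{n+1}+(s+n-\kappa)f_{n-1}=2E\,(s+n)\,W(s+n)\,f_n .
\end{equation}
We bring it to a nearly diagonal form by the method of Benzaid and Lutz \cite{BL}. All estimates are uniform for $s$ in compact subsets of $\mathbb C\setminus\mathbb Z$. From \eqref{tan}, one has
\[
W(s+n)=1+\frac{\alpha}{n}\Big(-\cot\pi s+\frac{(-1)^n}{\sin\pi(\kappa-s)}\Big)+O(n^{-2}).
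\]
The sequence $v_n=n^\kappa f_n$ therefore satisfies
\[
v_{n+1}+v_{n-1}=(2\cos\gamma+\epsilon_n)\,v_n+O(n^{-2})\,v_n+O(n^{-2})\,v_{n-1},
\]
where
\[
\epsilon_n=\frac{2\alpha\cos\gamma}{n}\Big(-\cot\pi s+\frac{(-1)^n}{\sin\pi(\kappa-s)}\Big).
\]
Let $\zeta=e^{i\gamma}$ and $X_n^\pm=\zeta^{\mp n}(v_n-\zeta^{\mp1}v_{n-1})$, so that
\begin{equation}
\label{vX}
2i\sin\gamma\;v_n=\zeta^{n+1}X_n^+-\zeta^{-n-1}X_n^- .
\end{equation}
The column $X_n=(X_n^+,X_n^-)^{\mathsf T}$ obeys
\[
X_{n+1}=\left[I+\frac{\epsilon_n}{2i\sin\gamma}\begin{pmatrix}1&-\zeta^{-2n-2}\\ \zeta^{2n+2}&-1\end{pmatrix}+O(n^{-2})\right]X_n .
\]
The middle term equals $(\nu\sigma+N_n)/n$, where $\sigma=\operatorname{diag}(1,-1)$,
\begin{equation}
\label{nu}
\nu=\nu(s)=i\alpha\cot\gamma\,\cot\pi s,
\end{equation}
and $N_n$ is a linear combination of $(-1)^n$, $(\pm\zeta^{2})^n$ and $(\pm\zeta^{-2})^n$ with matrix coefficients holomorphic in $s$. By \eqref{gamma}, $\zeta^2\ne\pm1$. Summation by parts then shows that $S_n=\sum_{k\ge n}N_k/k$ converges and is $O(1/n)$. The column $Y_n=(I+S_n)X_n$ satisfies
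\begin{equation}
\label{Y}
Y_{n+1}=\Big[I+\frac{\nu\sigma}{n}+O(n^{-2})\Big]Y_n ,
\end{equation}
and $\|Y_n\|$ is comparable to $|v_n|+|v_{n-1}|$ for large $n$.

Three consequences of \eqref{Y} will be needed. First, taking norms gives
\begin{equation}
\label{upper}
\|Y_n\|=O\big(n^{|\Re\nu|}\big).
\end{equation}
Second, the increments of $n^{\mp\nu}Y_n^\pm$ are $O(n^{-2\mp\Re\nu+|\Re\nu|})$. Hence the limit
\begin{equation}
\label{c}
c_\pm=\lim_{n\to\infty}n^{\mp\nu}\,Y_n^\pm\quad\text{exists whenever}\quad\pm\Re\nu>-\tfrac12 .
\end{equation}
If the $f_n$ are holomorphic in $s$, then \eqref{upper} and \eqref{c} are locally uniform, and $c_\pm$ is holomorphic in the indicated region.

Third, let $s$ be real. Then $\nu$ is imaginary, both limits exist, and $\|Y_{n+1}\|\ge(1-O(n^{-2}))\|Y_n\|$. Unless $f_n=0$ for all large $n$, it follows from this and from \eqref{vX} that
\begin{equation}
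\label{real}
2i\sin\gamma\;n^\kappa f_n=c_+\zeta^{n+1}n^{\nu}-c_-\zeta^{-n-1}n^{-\nu}+o(1),\qquad (c_+,c_-)\ne(0,0).
\end{equation}

\subsection{Infinitely many classes of exponents}
Suppose that $\Lambda$ meets only finitely many classes modulo $\mathbb Z$. We shall see that the pole of $\nu(s)$ at $s=0$ then contradicts the maximum principle.

By \eqref{poles}, there is $0<\rho<\frac12$ such that all the functions $f_n(s)=F(s+n)$ are holomorphic in $0<|s|\le\rho$. The order of their poles at $s=0$ is bounded for $n\ge\kappa$. Indeed, $K$ has a zero or a pole at each integer $n\ge\kappa$, so that $W$ is holomorphic there. Equation \eqref{diff} then shows that the order of the pole of $F$ at $n+1$ does not exceed the larger of its orders at $n$ and $n-1$. There is thus an integer $N$ such that $s^Nf_n(s)$ is holomorphic in $|s|\le\rho$ for all $n\ge\kappa$.

Let $M$ be the maximum of $|\Re\nu|$ on the circle $|s|=\rho$. By \eqref{upper}, $v_n=O(n^M)$ on this circle. The maximum principle, applied to $s^Nv_n(s)$, gives
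\begin{equation}
\label{max}
\|Y_n(s)\|=O(n^M)\qquad\text{for each fixed $s$ with }0<|s|<\rho .
\end{equation}

Since $F\not\equiv0$, we can choose $s_*\in(0,\rho)$ such that $F$ has no zero on $s_*+\mathbb Z$. By \eqref{real}, at least one of $c_\pm(s_*)$ is non-zero. Suppose that $c_+(s_*)\ne0$. It is seen from \eqref{nu} that $\Re\nu\ge0$ for $\Im s\ge0$. By \eqref{c}, $c_+$ is holomorphic on a connected open set that contains $s_*$ and the upper half of the disc $|s|<\rho$. Hence $c_+(it)\ne0$ for all $t\in(0,\rho)$ outside a countable set. For such $t$, the norm $\|Y_n(it)\|$ is bounded below by a positive multiple of $n^{\nu(it)}$ for large $n$, and \eqref{max} forces
\[
\nu(it)=\alpha\cot\gamma\,\coth\pi t\le M .
\]
This is false for small $t$. If $c_-(s_*)\ne0$, the same contradiction is reached in the lower half of the disc, at $s=-it$.

Therefore $\Lambda$ meets infinitely many classes modulo $\mathbb Z$. Taking the least element in each class, we conclude from Section 3.1 that \emph{$\Lambda$ and $\Lambda'$ contain infinitely many non-integer indicial roots.}

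\section{Hypertranscendence of the wave functions}
In this section, it is shown that the exponents just found cannot be those of a differentially algebraic function.

\subsection{The indicial roots and the unit equation}
We use the following theorem of Lang \cite{Lang}: if $\mathcal O$ is a finitely generated subring of $\mathbb C$, then the equation $x+y=1$ has only finitely many solutions in units of $\mathcal O$.

Put $R_\pm=R_1\pm i\alpha R_0$. These polynomials are monic of degree $\kappa\ge1$ and have no common zero. By \eqref{tan}, a non-integer indicial root $s$ satisfies
\begin{equation}
\label{unit}
R_+(s)=e^{i\pi(\kappa-s)}R_-(s).
\end{equation}
Let $\mathcal G$ be the additive group generated by real numbers $b_1,\dots,b_k$. Let $\mathcal O$ be the ring generated by the numbers $b_j$ and $e^{\pm i\pi b_j}$, by the zeros of $R_\pm$, and by the numbers $(\xi_+-\xi_-)^{-1}$, where $\xi_\pm$ runs over the zeros of $R_\pm$. Fix one pair $\xi_+,\xi_-$.

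Suppose that $s\in\mathcal G$ satisfies \eqref{unit}. Then $s\in\mathcal O$, and the exponential is a unit. Modulo the ideal $(s-\xi_+)$, the left-hand side of \eqref{unit} vanishes, whereas the right-hand side is congruent to the unit $e^{i\pi(\kappa-s)}R_-(\xi_+)$. Hence $s-\xi_+$ is a unit, and so is $s-\xi_-$ for the same reason. Now
\[
\frac{s-\xi_-}{\xi_+-\xi_-}+\frac{\xi_+-s}{\xi_+-\xi_-}=1,
\]
and Lang's theorem leaves only finitely many values of $s$. Together with Section 4, this shows that \emph{neither $\Lambda$ nor $\Lambda'$ is contained in a finitely generated subgroup of $\mathbb R$.}

\subsection{Exponents and algebraic differential equations}
The next argument is due to Ostrowski \cite{Ost} for Dirichlet series; convergent series with polynomial coefficients were treated by Wadleigh \cite{Wad}. We give it in the formal version needed here.

Consider the ring of formal series
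\[
f=\sum_\lambda x^\lambda P_\lambda(\tau),\qquad \tau=\log x,
\]
with real exponents, finitely many of them below any bound. It carries the derivation $D=x\,\partial_x$. Let $\operatorname{ord}f$ be the least exponent of $f$. Suppose that
\[
\Phi[f]:=\Phi(x,f,Df,\dots,D^kf)=0
\]
for a non-zero polynomial $\Phi(x,z_0,\dots,z_k)$, and take $\Phi$ of least total degree in the $z_j$. This degree is positive, and by minimality the series $\Phi_j=(\partial\Phi/\partial z_j)[f]$ are not all zero. Put $\mu=\min_j\operatorname{ord}\Phi_j$, and let $a_j(\tau)$ be the coefficient of $x^\mu$ in $\Phi_j$. Let $d$ be the largest degree of the $a_j$, and let $\chi(\lambda)$ be the coefficient of $\tau^d$ in $\sum_ja_j(\tau)\lambda^j$. Then $\chi$ is a non-zero polynomial.

For an exponent $\lambda\ge0$ of $f$, write $f=f_<+f_\ge$, where $f_<$ collects the terms with exponents less than $\lambda$. Taylor's formula at $f$ gives
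\[
\Phi[f_<]=-\sum_j\Phi_j\,D^jf_\ge+(\text{terms of order at least }2\lambda-C),
\]
with $C$ independent of $\lambda$. Take $\lambda$ so large that $\lambda+\mu<2\lambda-C$ and $\chi(\lambda)\ne0$. The coefficient of $x^{\lambda+\mu}$ on the right-hand side is then
\[
-\sum_ja_j(\tau)\,(\lambda+\partial_\tau)^jP_\lambda(\tau).
\]
It is non-zero, since its coefficient of degree $d+\deg P_\lambda$ is $-\chi(\lambda)$ times the leading coefficient of $P_\lambda$. Thus $\lambda+\mu$ is an exponent of $\Phi[f_<]$, and so belongs to the group generated by $1$ and by the exponents of $f$ less than $\lambda$. By induction, all the exponents of $f$ lie in the group generated by $1$, $\mu$ and finitely many of them.

An algebraic differential equation for $u$ near $r=0$, or for $\varphi$ near $p=\infty$, can be written in the form $\Phi=0$ with $x=r$ or $x=1/p$. The expansions \eqref{expu} and \eqref{exp} are unique and can be multiplied and differentiated termwise, so they would satisfy the same equation. This contradicts Section 5.1. We have thus proved our main result.

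\medskip
\emph{Let $m>0$ and $0<\alpha\le2/\pi$, and let $r^{-1}u(r)Y_\ell$ be any eigenfunction of \eqref{H}, with radial function $\varphi$ in momentum space. Then the exponents of $u$ at the origin lie in no finitely generated subgroup of $\mathbb R$. The function $u$ satisfies no algebraic differential equation on any interval $(0,r_0)$, and $\varphi$ satisfies none on any interval $(p_0,\infty)$.}

\begin{remark}
The statement on exponents also excludes functions that need not be differentially algebraic, such as finite sums of convergent Mellin--Barnes integrals of gamma quotients. The exponents of these lie in finitely many arithmetic progressions.
\end{remark}

\begin{remark}
The proof only uses that $\kappa$ is a positive integer, that $0<\alpha\le K(0)$ and $0<E<1$, and that $\varphi$ is a non-zero square-integrable solution of \eqref{rad}. It therefore applies in every odd dimension $d\ge3$, with $\kappa=\ell+(d-1)/2$ and $Q_\ell$ replaced by $Q_{\kappa-1}$.
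\end{remark}

\section{Irreducibility of the difference equation}
For $m=0$, the Mellin transform leads formally to the first-order equation $\mathcal Mg(s)=E\,W(s)\,\mathcal Mg(s-1)$. Equations of this kind are solved by infinite products. In this section, it is shown that \eqref{diff} admits no such reduction.

Suppose that a non-zero meromorphic solution $f$ of \eqref{diff} satisfies
\begin{equation}
\label{first}
f(s+h)=\Theta(s)\,f(s),
\end{equation}
where $h$ is a positive integer and $\Theta$ is a rational function of $s$ whose coefficients are meromorphic functions of period $h$. After doubling $h$, we may assume that it is even. Choose a real $s$ outside a suitable countable set, so that $2s\notin\mathbb Z$, the class $s+\mathbb Z$ contains no indicial root, and the numbers $f_n=f(s+n)$ are finite and non-zero, with $f_{h(k+1)}/f_{hk}$ rational in $k$.

Let $T(k)$ be the transfer matrix of \eqref{rec} that takes $(f_{hk},f_{hk+1})^{\mathsf T}$ to $(f_{hk+h},f_{hk+h+1})^{\mathsf T}$. It is a product of the matrices
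\[
\begin{pmatrix}0&1\\[1mm] -\dfrac{x-\kappa}{x+\kappa}&\ \dfrac{2Ex}{x+\kappa}\,\dfrac{t_jR_1(x)}{t_jR_1(x)-\alpha R_0(x)}\end{pmatrix},\qquad x=s+hk+j,\quad 1\le j\le h,
\]
where $t_j=\tan\frac{\pi}{2}(\kappa-s-j)$ is real, non-zero and independent of $k$. The zeros of $R_1$ and $R_0$ interlace, so $t_jR_1-\alpha R_0$ has only real zeros. Thus $T(k)$ is rational in $k$, and it is holomorphic and invertible at every non-real $k$.

There exist a column $b(k)$ of coprime polynomials and a rational function $q(k)$ such that
\[
T(k)\,b(k)=q(k)\,b(k+1).
\]
If the entry $T_{12}$ vanishes identically, one takes $b=(0,1)^{\mathsf T}$. Otherwise the first row of $T$ shows that $f_{hk+1}/f_{hk}$ is rational in $k$, and one takes $b$ proportional to $(f_{hk},f_{hk+1})^{\mathsf T}$. Since $b$ never vanishes, all the zeros and poles of $q$ are real. For $k_0$ large, the columns $Z_k=b(k)\prod_{j=k_0}^{k-1}q(j)$ define a non-zero solution of \eqref{rec}, and Stirling's formula gives
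\[
Z_k=\beta^k\,(k!)^d\,k^{\mu}\,\big(Z+o(1)\big),\qquad Z\ne0,\quad \beta\ne0,\quad d\in\mathbb Z,\quad\mu\in\mathbb R .
\]
On the other hand, \eqref{real} gives
\[
k^\kappa Z_k=C_+\,\zeta^{hk}k^{\nu}\binom{1}{\zeta}+C_-\,\zeta^{-hk}k^{-\nu}\binom{1}{\zeta^{-1}}+o(1),\qquad (C_+,C_-)\ne(0,0).
\]
Comparing norms yields $d=0$, $|\beta|=1$ and $\mu=-\kappa$. The sequence $(\zeta^{\pm h}/\beta)^kk^{\pm\nu}$ must then converge for one choice of sign. Its terms have modulus one, so the ratio of consecutive terms tends to $1$, and $\beta=\zeta^{\pm h}$. But $k^{\pm\nu}$ does not converge, because $\nu$ is imaginary and non-zero by \eqref{nu}. Hence \emph{no non-zero meromorphic solution of \eqref{diff} satisfies a first-order equation of the form \eqref{first}.}

\section{Conclusion}
The spinless relativistic Coulomb Hamiltonian has been shown to be tridiagonal on Jacobi functions. The resulting difference equation forces infinitely many indicial roots into the expansion of each bound state, and this makes every radial wave function hypertranscendental.

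The result concerns the wave functions as functions of $r$ or $p$. It does not exclude representations by infinite series or iteration, such as that of \cite{DD}, and it does not decide whether the energies are hypertranscendental as functions of $\alpha$. The latter question deserves to be examined, as does the case of even dimension, where $K(s)$ no longer has the form \eqref{tan}.

\end{document}
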